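# A short proof of the uniqueness criterion for triangle sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaf, Chen, Cheslack-Postava, Cooper, Diesl, Garrity, Lepinski and Schuyler determined exactly when an infinite triangle sequence describes a single point. We give a short, self-contained proof of their theorem. Uniqueness follows from one telescoping inequality for a weighted perimeter, and non-uniqueness from following one barycentric coordinate. We also give a short proof of their topological mixing theorem, and express the criterion as an explicit series in the digits.

## 1. Statement and background

Partition $\triangle=\{(x,y):1\ge x\ge y>0\}$ into the sets

$$\triangle_k=\{(x,y)\in\triangle:\ 1-x-ky\ge 0>1-x-(k+1)y\},\qquad k=0,1,2,\dots$$

Garrity's *triangle map* [G] is

$$T(x,y)=\Big(\frac yx,\ \frac{1-x-ky}{x}\Big)\qquad\text{on }\triangle_k .$$

It takes values in the closure $\overline\triangle$, and an orbit terminates if it reaches the edge $y=0$. A point $z$ has the infinite *triangle sequence* $a=(a_0,a_1,\dots)$ if $T^nz\in\triangle_{a_n}$ for all $n\ge0$. Let $F(a)$ be the set of such points.

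Given any sequence $a$ of nonnegative integers, put

$$X_{-3}=(0,0,1),\qquad X_{-2}=(1,0,0),\qquad X_{-1}=(1,1,0),$$

$$X_{n+1}=X_n+a_{n+1}X_{n-1}+X_{n-2}\qquad(n\ge-1).$$

Let $x_n$ be the first coordinate of $X_n$. For $n\ge-2$ the $x_n$ are positive and nondecreasing. For $X=(w,u,v)$ with $w>0$, write $\widehat X=(u/w,v/w)$. Finally, set

$$\lambda_n=\frac{x_n+x_{n-2}}{x_{n+1}}=1-\frac{a_{n+1}x_{n-1}}{x_{n+1}}\in(0,1]\qquad(n\ge0).\tag{1}$$

These are the vectors $X_n$ and the ratios $\lambda_n$ of [A].

**Theorem 1** (Assaf et al. [A]). *For every sequence $a$ of nonnegative integers, the limits $\lim\widehat X_{2m}$ and $\lim\widehat X_{2m+1}$ exist, and $F(a)$ is the closed segment joining them. It is a single point if and only if $\sum\lambda_n=\infty$.*

By (1), $\lambda_n=1$ exactly when $a_{n+1}=0$. For numbers in $[0,1)$, convergence of $\sum\lambda_n$ is equivalent to $\prod(1-\lambda_n)>0$. Theorem 1 therefore gives the criterion exactly as stated in [A, §6.6]:

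> The sequence $a$ fails to describe a unique point if and only if there is an $N$ with $a_n>0$ for all $n>N$ and $\prod_{n\ge N}(1-\lambda_n)>0$.

### Previous work

Cheslack-Postava, Diesl, Lepinski and Schuyler proved uniqueness when some digit occurs infinitely often; see [G, §6]. The full criterion is proved in Section 6 and the appendix of [A]. That proof has four parts:

- a theorem on vertices of equal parity;
- a separate argument for sequences with infinitely many zeros;
- an upper estimate for ratios of consecutive side lengths;
- a lower estimate for those ratios, which needs a six-case analysis of angles followed by an induction.

Messaoudi, Nogueira and Schweiger [MNS] proved uniqueness almost everywhere and ergodicity. According to the account in [GL], they use the sufficient condition of infinitely many zeros. They also report sequences whose cells shrink to a segment. Garrity and Lehmann Duke [GL] give a short contraction argument in every dimension. In dimension two it covers sequences with a bounded subsequence, so it does not reach the case $a_n\to\infty$, where both outcomes occur. Bonanno and Del Vigna [BD] quote the full criterion from [A]. I know of no earlier proof of the full equivalence other than the one in [A].

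### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It uses no angles and no estimates for ratios of side lengths, and it treats zero digits like all others. It assumes no result from the papers above.

The description of the cells by their vertices, and the idea of tracking their side lengths, come from [A]. The new ingredients are the weighted perimeter inequality (4) and the use of a barycentric coordinate in place of Euclidean length for the converse. The latter is in the spirit of the classical Stern–Stolz divergence theorem [LW].

Sections 4 and 5 are not needed for Theorem 1. They recover the mixing theorem and all the examples of [A]. The explicit criterion in Theorem 4 also appears to be new.

## 2. A lemma on nested triangles

**Lemma 2.** *For $n\ge0$, let $K_n$ be a nondegenerate closed triangle with vertices $A_n,B_n,C_n$. Suppose that*

$$A_{n+1}=B_n,\qquad B_{n+1}=(1-\lambda_n)A_n+\lambda_nC_n,\qquad C_{n+1}=(1-\kappa_n)A_n+\kappa_nC_n,\tag{2}$$

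*where $\lambda_n,\kappa_n$ are any reals with $0\le\lambda_n/2\le\kappa_n\le\lambda_n\le1$. Then $P=\lim A_{2m}$ and $Q=\lim A_{2m+1}$ exist, and $\bigcap K_n=[P,Q]$. Moreover, $P=Q$ if and only if $\sum\lambda_n=\infty$.*

**Proof.** By (2) the triangles are nested, and

$$A_{n+2}-A_n=\lambda_n(C_n-A_n).\tag{3}$$

*The key inequality.* Let $d_n$ be the diameter of $K_n$, that is, its longest side. Let

$$L_n=|A_nB_n|+2|B_nC_n|+|A_nC_n|$$

be the perimeter with one side counted twice. We claim that

$$L_n-L_{n+1}\ \ge\ \tfrac12\lambda_nd_n.\tag{4}$$

Drop the index $n$, write $p=|AB|$, $q=|BC|$, $r=|AC|$, and use primes for the next triangle. By (2) and the triangle inequality,

$$p'\le(1-\lambda)p+\lambda q,\qquad q'=(\lambda-\kappa)r,\qquad r'\le(1-\kappa)p+\kappa q .$$

Hence

$$\begin{aligned}
L-L'&\ge(\lambda+\kappa-1)p+(2-\lambda-\kappa)q+(1-2\lambda+2\kappa)r\\
&=(1-\lambda)(2q+r-p)+(\lambda-\kappa)(p+q)+(2\kappa-\lambda)(p+r).
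\end{aligned}$$

The three coefficients in the last line are nonnegative. Also $2q+r-p\ge0$, and any two sides add up to at least $d$. So $L-L'\ge(\lambda-\kappa)d+(2\kappa-\lambda)d=\kappa d$, which proves (4). Summing (4) gives

$$\sum_{n\ge0}\lambda_nd_n\le 2L_0 .\tag{5}$$

*The intersection.* By (3) and (5), $\sum|A_{n+2}-A_n|<\infty$. So $P$ and $Q$ exist, and $[P,Q]$ lies in every $K_n$. Since $B_n=A_{n+1}$ and $C_{n+1}\in[A_n,A_{n+2}]$, the distance from each vertex of $K_n$ to $\{P,Q\}$ tends to zero. Hence $\bigcap K_n=[P,Q]$.

*If $\sum\lambda_n=\infty$,* then (5) and $|PQ|\le d_n$ force $P=Q$.

*If $\sum\lambda_n<\infty$,* choose $N$ with $\sum_{n\ge N}\lambda_n<1$. Let $f$ be the affine function with $f(A_N)=f(C_N)=0$ and $f(B_N)=1$. Then $0\le f\le1$ on $K_N$, so (3) gives

$$|f(A_{n+2})-f(A_n)|\le\lambda_n\qquad(n\ge N).$$

Since $f(A_{N+1})-f(A_N)=1$, summing along the even and the odd indices gives

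$$|f(P)-f(Q)|\ge1-\sum_{n\ge N}\lambda_n>0 .$$

Thus $P\ne Q$. ∎

## 3. Proof of Theorem 1

We check that the cells of the triangle map satisfy (2) and that their intersection is $F(a)$.

**Inverse branches.** Let $\triangle^\circ=\{(x,y):1>x>y>0\}$. On $\overline\triangle$ define

$$\psi_k(u,v)=\frac{(1,u)}{1+ku+v}.$$

If $(x,y)=\psi_k(u,v)$, then $y=ux$ and $1-x-ky=vx$. Substitution in the definitions gives

$$\psi_k\circ T=\mathrm{id}\ \text{ on }\triangle_k,\qquad \psi_k(\triangle^\circ)\subset\triangle^\circ\cap\triangle_k,\qquad T\circ\psi_k=\mathrm{id}\ \text{ on }\triangle^\circ.\tag{6}$$

In homogeneous coordinates, $\psi_k$ is the invertible linear map $M_k(w,u,v)=(w+ku+v,\,w,\,u)$. The vertices of $\overline\triangle$ are represented by $E_1=(1,0,0)$, $E_2=(1,1,0)$ and $E_3=(1,1,1)$, and

$$M_kE_1=E_2,\qquad M_kE_2=kE_1+E_3,\qquad M_kE_3=(k+1)E_1+E_3.$$

**The cells.** By induction, starting from the empty product at $n=-1$, the map $M_{a_0}\cdots M_{a_n}$ sends $E_1,E_2,E_3$ to $X_{n-1},\,X_n,\,X_n+X_{n-2}$. So the *cell of level $n$*,

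$$K_n=\psi_{a_0}\circ\cdots\circ\psi_{a_n}(\overline\triangle),$$

is the nondegenerate triangle with vertices

$$A_n=\widehat X_{n-1},\qquad B_n=\widehat X_n,\qquad C_n=\widehat{X_n+X_{n-2}} .$$

For $j\ge0$, the vector $jX_{n-1}+(X_n+X_{n-2})$ represents the point $(1-s)A_n+sC_n$, where

$$s=\frac{x_n+x_{n-2}}{jx_{n-1}+x_n+x_{n-2}}.$$

Taking $j=a_{n+1}$ and $j=a_{n+1}+1$ gives (2), with $\lambda_n$ as in (1) and

$$\kappa_n=\frac{x_n+x_{n-2}}{x_{n+1}+x_{n-1}}.$$

Since $0<x_{n-1}\le x_{n+1}$, we have $\lambda_n/2\le\kappa_n\le\lambda_n$. So Lemma 2 applies to $K(a):=\bigcap K_n$.

**The intersection is $F(a)$.** The first identity in (6) gives $F(a)\subset K(a)$.

For the reverse inclusion, write $Y\succeq Z$ when $Y-Z$ is a nonnegative combination of $E_1,E_2,E_3$. We have $X_{-2}=E_1$, $X_{-1}=E_2$ and $X_0=a_0E_1+E_3$, so the recurrence gives

$$X_3+X_1\succeq X_3\succeq X_2\succeq X_1+X_{-1}\succeq X_0+X_{-2}+X_{-1}\succeq E_1+E_2+E_3 .$$

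Thus all three vertices of $K_3$ lie in $\triangle^\circ$, and $K(a)\subset\triangle^\circ$ for every sequence $a$.

Put $a'=(a_1,a_2,\dots)$. Since $\psi_{a_0}$ is injective, $K(a)=\psi_{a_0}(K(a'))$. Now (6) gives $K(a)\subset\triangle_{a_0}$ and $T(K(a))=K(a')$. Iterating gives $K(a)\subset F(a)$.

Theorem 1 now follows from Lemma 2. ∎

## 4. Topological mixing

Part (i) below is due to [MNS], and mixing is due to [A, §7]. Both follow quickly from Theorem 1.

**Corollary 3.**

(i) *Lebesgue-almost every point of $\triangle$ has an infinite triangle sequence and is the only point with that sequence.*

(ii) *If $U\subset\triangle$ is nonempty and open, then $T^kU\supset\triangle^\circ$ for all large $k$. In particular, $T$ is topologically strongly mixing.*

Here $T^kU$ is the image of the part of $U$ on which $T^k$ is defined.

**Proof.** (i) Points with terminating orbits lie on edges of cells, so they form a null set. By (6), cells of the same level with different digits have disjoint interiors.

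The median from $B_n$ cuts $K_n$ into two halves of equal area. If $\lambda_n\le\frac12$, then by (2) the cell $K_{n+1}$ lies in the half containing $A_n$.

Fix $N$. For $m\ge N$, let $S_m$ be the union of the cells of level $m$ for which $\lambda_n\le\frac12$ whenever $N\le n<m$. This condition involves only $a_0,\dots,a_m$. The observation about medians gives

$$\operatorname{area}(S_{m+1})\le\tfrac12\operatorname{area}(S_m).$$

So the points with $\lambda_n\le\frac12$ for all $n\ge N$ form a null set. As $N$ is arbitrary, $\sum\lambda_n=\infty$ almost everywhere, and Theorem 1 applies.

(ii) By (i), some point of $U$ is the intersection of its cells $K_n$. These are compact and nested, and they lie in $\triangle^\circ$ for $n\ge3$. Hence $K_{k-1}\subset U$ for all large $k$. For such $k$ and any $z\in\triangle^\circ$, the point $\psi_{a_0}\circ\cdots\circ\psi_{a_{k-1}}(z)$ lies in $U$, and by (6) its image under $T^k$ is $z$. Every nonempty open $V\subset\triangle$ meets $\triangle^\circ$, so $T^kU\cap V\neq\emptyset$. ∎

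## 5. The criterion in terms of the digits

A sequence with infinitely many zeros has $\lambda_n=1$ infinitely often, so it describes a unique point. For all other sequences, the denominators $x_n$ can be removed from the criterion.

**Theorem 4.** *Suppose $a_n\ge1$ for all $n>N$, where $N\ge0$. Define $b_N=1$ and $b_{n+1}=1/(a_{n+1}b_n)$, so that*

$$b_n=\frac{a_{n-1}a_{n-3}\cdots}{a_na_{n-2}\cdots},$$

*with both products restricted to indices greater than $N$. Then $F(a)$ is a single point if and only if $\sum b_n=\infty$.*

**Proof.** Put $w_{N-1}=w_N=1$ and $w_{n+1}=a_{n+1}w_{n-1}$ for $n\ge N$. Then $b_n=w_{n-1}/w_n$. Let $t_n=x_n/w_n$. From (1) and $0\le x_{n-2}\le x_n$ we get, for $n\ge N$,

$$(1-\lambda_n)t_{n+1}=t_{n-1},\qquad b_{n+1}t_n\le\lambda_nt_{n+1}\le2b_{n+1}t_n.\tag{7}$$

The identity shows that every $t_n\ge1$.

If $\sum\lambda_n<\infty$, then $\prod_{n\ge N}(1-\lambda_n)>0$, so the identity in (7) shows that $(t_n)$ is bounded. Hence $b_{n+1}\le\lambda_nt_{n+1}$ is summable.

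Conversely, suppose $\sum b_n<\infty$. By (7), $t_{n+1}\le t_{n-1}+2b_{n+1}t_n$, so

$$\max(t_n,t_{n+1})\le(1+2b_{n+1})\max(t_{n-1},t_n).$$

Again $(t_n)$ is bounded, so $\lambda_n\le2b_{n+1}t_n$ is summable. Now apply Theorem 1. ∎

The series $\sum b_n$ is the Stern–Stolz series of the ordinary continued fraction

$$\cfrac{a_{N+1}}{1+\cfrac{a_{N+2}}{1+\cdots}} .$$

The Seidel–Stern theorem [LW] says that a continued fraction with positive elements converges if and only if its Stern–Stolz series diverges. So the triangle sequence describes a unique point exactly when this continued fraction converges.

**Examples.** Assume the digits are eventually positive. For $n>N$,

$$b_{n-1}+b_n\ge2\sqrt{b_{n-1}b_n}=\frac2{\sqrt{a_n}},\qquad \frac{b_{n+1}}{b_{n-1}}=\frac{a_n}{a_{n+1}} .$$

1. *If $\sum_{n>N} a_n^{-1/2}=\infty$, then $F(a)$ is a point.* This follows from the first relation. It covers $a_n=n$, $a_n=n^2$ and the sequence of primes, which are the three uniqueness examples of [A].

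2. *If $a_{n+1}/a_n\ge1+s/n$ for some $s>2$ and all large $n$, then $F(a)$ is a nondegenerate segment.* Choose $1<c<s/2$. For large $n$,
$$\frac{(n+1)^cb_{n+1}}{(n-1)^cb_{n-1}}\le\frac{1+2c/n+O(n^{-2})}{1+s/n}\le1,$$
so $b_n=O(n^{-c})$. This covers $a_n=2^{n-1}$, the non-uniqueness example of [A].

3. *For $s>0$, the sequence $a_n=\lceil n^s\rceil$ describes a unique point exactly when $s\le2$.* For $s\le 2$ use the first example. For $s>2$ we have $a_{n+1}/a_n=1+s/n+O(n^{-2})$, so the second applies with any constant strictly between $2$ and $s$.

4. *If $a_{2m}=a_{2m+1}$ for all large $m$, then $F(a)$ is a point,* because $b_{2m+1}$ is eventually constant. So no lower bound on the size of the digits can by itself force non-uniqueness.
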